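\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\title{Isolating the jet-induced medium response with longitudinal HBT amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanbury Brown--Twiss (HBT) correlations in jet events are sensitive to the space--time structure of the medium response. In a recent simulation, however, the $0.2\%$ signal was overwhelmed by pions from multiple parton interactions (MPI) and jet fragmentation, and their subtraction was left open.
We construct such a subtraction. It uses the square root of the Bose--Einstein pair excess, for pairs at the rapidity of the jet with relative momentum along the beam.
For a smooth source this amplitude is exactly additive. The bulk and MPI cancel between two event classes, and everything emitted ballistically from the jet trajectory adds only a constant.
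Finite differences remove that constant and suppress fragmentation sources of finite thickness, without a model of their yield or shape.
We bound the remainder due to fluctuations and final-state interactions.
For linearized hydrodynamics on Bjorken flow we obtain the signal analytically. Its isotropic part locates the sound fronts. Its $\cos\phi$ part gives the thickness of the diffusion wake, and hence the shear viscosity, independently of the amount of momentum deposited.
\end{abstract}

\section{Introduction}

The energy and momentum that a jet loses in the quark--gluon plasma are carried away by sound waves and by a diffusion wake~\cite{CST,Wake}.
The wake depletes soft hadrons opposite to the jet~\cite{Chen2021}.
This depletion can be separated from the underlying event by comparing events with different jet rapidities~\cite{Pablos,YW1,YW2}, and CMS has observed it in this way~\cite{CMS}.
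Such measurements count particles in momentum space and do not show where the particles were emitted.

Zhu \emph{et al.}~\cite{Zhu} proposed to obtain this information from HBT interferometry.
In \textsc{CoLBT-hydro} simulations of $\gamma$-jet events in O+O collisions, they found that the response lowers the angle-averaged $\pi^+\pi^+$ correlation function on the photon side by about $0.2\%$.
Adding pions from MPI and fragmentation changed it by $10\%$ or more at the smallest relative momenta, and they identified the removal of this contamination as the main open problem.
Jet backgrounds have been treated in femtoscopy before, as non-femtoscopic correlations under the Bose--Einstein peak~\cite{ATLAS}.
The present problem is different, because the unwanted pions interfere with the bulk and change the peak itself.

In this paper we find the one kinematic configuration in which ballistic emission from the jet has a known interference pattern, whatever the position of the hard vertex.
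There the bulk acts as a reference wave of known phase, as in holography~\cite{Gabor}, and the sources can be separated linearly.
We first calculate the signal of the response alone, and then add MPI, fragmentation, fluctuations and final-state interactions.

The comparison of rapidity classes is taken from Refs.~\cite{Pablos,YW1,YW2}.
The hydrodynamic Green functions we need are known for sound~\cite{KMS} and for shear diffusion~\cite{Gavin}, and the effect of hydrodynamic noise on the longitudinal radius was studied in Ref.~\cite{PK}.
To our knowledge the observable, the subtraction with its error bound, and the resulting HBT signal of the wake are new.
All results are analytic, and no simulation is reported.

\section{Methods}

For a chaotic source, in the usual smoothness and on-shell approximations and without final-state interactions, the number of identical-pion pairs per trigger is~\cite{Lisa}
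\begin{equation}
 E_1E_2\frac{dN}{d^3p_1\,d^3p_2}
 =\big\langle\tilde S(0,p_1)\tilde S(0,p_2)\big\rangle+A^2(q,K),
 \qquad A^2\equiv\big\langle|\tilde S(q,K)|^2\big\rangle .
 \label{eq:A}
\end{equation}
Here $q=p_1-p_2$, $K=(p_1+p_2)/2$, $\tilde S=\int d^4x\,S(x,K)e^{iq\cdot x}$, and the brackets average over events.
The first term is estimated from mixed events, so the \emph{amplitude} $A\ge0$ is measurable.
For a source that does not fluctuate, $A=N\sqrt{C-1}$, where $N$ is the pion yield at $K$ and $C$ the correlation function.
We split the emission function as
\begin{equation}
 S=S_{\rm U}+S_{\rm resp}+S_{\rm frag}.
\end{equation}
The underlying event $S_{\rm U}$ contains the unperturbed medium, MPI and beam remnants.
$S_{\rm resp}$ is the medium response, which may be negative, and $S_{\rm frag}$ contains all other pions correlated with the jet.

\paragraph{Choice of kinematics.}
Call a source \emph{ballistic} if its particles, or holes, start on the jet trajectory and then stream freely.
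Those with momentum $K$ lie on the lines
\begin{equation}
 x=x_0+\lambda_1 e_{\rm jet}+\lambda_2K,\qquad x_0=(0,\bm x_T,0),
\end{equation}
where $e_{\rm jet}$ is the light-like jet direction.
The hard vertex $x_0$ has an unknown transverse position, but Lorentz contraction of the nuclei fixes $t=z=0$.

The phase $q\cdot x$ is the same for all $\bm x_T,\lambda_1,\lambda_2$ if and only if $\bm q_T=0$ and $q\cdot K=q\cdot e_{\rm jet}=0$.
In the frame with $K_z=0$, these conditions give $q^0=0$ and $q_z\sinh(y_{\rm jet}-y_K)=0$.
A solution with $q\ne0$ therefore exists only for
\begin{equation}
 y_K=y_{\rm jet},\qquad q^\mu=(0,\bm 0_T,q).
 \label{eq:kin}
\end{equation}
In this configuration every ballistic source lies in the plane $z=0$, and its $\tilde S$ does not depend on $q$.
This holds for any path length, any emission spectrum and any azimuth $\phi$ of the pair relative to the jet.
The property is lost on averaging over the direction of $\bm q$ or over a wide rapidity window.

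\paragraph{Observable.}
We take a symmetric collision system and pairs at $y_K=0$, with $q^\mu$ as in Eq.~\eqref{eq:kin}.
At fixed centrality, $K_T$ and $\phi$ we compare two event classes,
\begin{equation}
 \text{class 1: }(y_{\rm jet},y_\gamma)=(0,\pm Y),\qquad
 \text{class 0: }(y_{\rm jet},y_\gamma)=(\pm Y,0),
\end{equation}
with both signs of $Y$ weighted equally.
We write $\Delta$ for class 1 minus class 0. The observable is $\Delta A(q)$.

For each component define the longitudinal profile $n(z)=\langle\int dt\,d^2x_T\,S\rangle$.
Both classes are symmetric under $z\to-z$, so the mean Fourier transform in class $i$ is real:
\begin{equation}
 M_i(q)\equiv\langle\tilde S\rangle_i=\int dz\,\big(n_{\rm U}+n_{\rm resp}+n_{\rm frag}\big)_i\cos qz .
 \label{eq:M}
\end{equation}
We make three assumptions.
\begin{enumerate}
\item[(i)] $S_{\rm U}$ has the same statistical distribution in both classes.
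The classes are chosen with this in mind. Exchanging $y_{\rm jet}$ and $y_\gamma$ preserves the leading-order momentum fractions $x_{1,2}=p_T(e^{\pm y_{\rm jet}}+e^{\pm y_\gamma})/\sqrt s$, and so the energy left for MPI.
\item[(ii)] $M_i(q)>0$ at the values of $q$ used. This holds inside the main Bose--Einstein peak.
\item[(iii)] Fragmentation is concentrated in a slab $|z|\le a$.
We denote the integrals of $|\Delta n_{\rm frag}|$ inside and outside the slab by $N_{\rm frag}$ and $N_{\rm tail}$.
\end{enumerate}
For example, partons whose rapidities stay within $\theta$ of $y_K$, and which hadronize before a time $t_h$ within a distance $a_h$ of their paths, give $a=t_h\tanh\theta+a_h$.
A finite rapidity bin is included in $\theta$.
The length $a_h$ is a hadronic scale, of order $1$~fm, and longer-lived resonances feed $N_{\rm tail}$.

\paragraph{Model for the response.}
A model is needed only to predict the signal. The subtraction does not use it.
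We take linearized hydrodynamics on a transversely uniform Bjorken flow~\cite{Wake}, with constant sound speed $c_s$, so that $T\propto\tau^{-c_s^2}$.
The entropy per unit space--time rapidity $\eta$ is $\Sigma$, and the ratio of shear viscosity to entropy density is $\bar\eta$.
The jet deposits energy $E_d$ and transverse momentum $P_d$ at $\eta=0$ and proper time $\tau_d$.
Continuous energy loss follows by superposition.
We assume that the disturbance does not reach the transverse edge, and take $Y$ large enough to neglect the response at $y_K=0$ in class 0.

Since $\bm q_T=0$, only transverse averages of the perturbations enter.
Let $\rho$ be the average of $\delta s/s$, $\omega$ that of the fluid rapidity minus $\eta$, and $v$ that of the transverse velocity along the jet.
With $\ell=\ln(\tau/\tau_d)$ and $\alpha=(1-c_s^2)/2$, the $\bm k_\perp=0$ components of the equations of Ref.~\cite{Wake} read
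\begin{equation}
 \partial_\ell\rho+\partial_\eta\omega=0,\qquad
 \partial_\ell\omega+2\alpha\omega+c_s^2\partial_\eta\rho=0,\qquad
 \partial_\ell(Tv)=\frac{\bar\eta}{\tau T}\,\partial_\eta^2(Tv).
 \label{eq:hydro}
\end{equation}
We work to leading order in viscosity in each channel, so $\bar\eta$ is kept only in the last equation, where it is the sole cause of spreading.
At $\ell=0$ we have $\omega=0$, $\rho=\rho_0\delta(\eta)$ with $\rho_0=E_d/(T_d\Sigma)$, and $Tv=(P_d/\Sigma)\delta(\eta)$.

\section{Results}

\paragraph{Signal from the freeze-out surface.}
The sound channel is solved by
\begin{equation}
 \rho=\rho_0(\partial_\ell+2\alpha)H,\quad
 \omega=-\rho_0c_s^2\partial_\eta H,\quad
 H=\frac{e^{-\alpha\ell}}{2c_s}\,I_0\!\Big(\alpha\sqrt{\ell^2-\eta^2/c_s^2}\Big)\,\Theta(c_s\ell-|\eta|).
 \label{eq:sound}
\end{equation}
Indeed, $H$ obeys the telegraph equation $(\partial_\ell^2+2\alpha\partial_\ell-c_s^2\partial_\eta^2)H=0$, with $H=0$ and $\partial_\ell H=\delta(\eta)$ at $\ell=0$.
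Derivatives of the step function produce two fronts at $\eta=\pm c_s\ell$.
Each has weight $\rho_0e^{-\alpha\ell}/2$ in $\rho$ and carries $\omega=\pm c_s\rho$.
The shear channel is a diffusion equation. At the freeze-out time $\tau_f$ it gives
\begin{equation}
 v=\frac{P_d}{T_f\Sigma}\,\frac{e^{-\eta^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},\qquad
 \sigma^2=2\int_{\tau_d}^{\tau_f}\frac{\bar\eta\,d\tau}{T\tau^2}
 =\frac{2\bar\eta}{1-c_s^2}\Big(\frac1{\tau_dT_d}-\frac1{\tau_fT_f}\Big),
 \label{eq:shear}
\end{equation}
where the last form holds for constant $\bar\eta$.

We freeze out a Boltzmann distribution on the isotherm $T=T_f$.
Writing this surface as $t=t_f(\bm x_T,z)$, the Cooper--Frye measure at $p_z=0$ is $(m_T-\bm p_T\cdot\nabla_Tt_f)\,d^2x_T\,dz$.
The gradient term integrates to zero at first order.
Because $s\propto1/\tau$, the isotherm is displaced to $\tau=\tau_f(1+\rho)$.
Its point with $z=\tau_f\sinh\eta$ therefore has space--time rapidity $\eta-\rho\tanh\eta$, and there
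\begin{equation}
 p\cdot u=m_T\cosh(\eta-\rho\tanh\eta+\omega)-p_Tv\cos\phi .
\end{equation}
Expanding $e^{-p\cdot u/T_f}$, with $\mu=m_T/T_f$, gives
\begin{equation}
 n_{\rm U}=\frac{Ne^{-\mu\cosh\eta}}{2\tau_fK_1(\mu)},\qquad
 n_{\rm resp}=n_{\rm U}\Big[\mu\sinh\eta\,(\rho\tanh\eta-\omega)+\frac{p_T}{T_f}\,v\cos\phi\Big].
 \label{eq:nresp}
\end{equation}
The unperturbed amplitude is $NF(q)$, with $F=\mu K_1(\mu_q)/[\mu_qK_1(\mu)]$ and $\mu_q^2=\mu^2+q^2\tau_f^2$.
It is positive, as (ii) requires.
Its second moment is the familiar $R_l^2=\tau_f^2K_2(\mu)/[\mu K_1(\mu)]$~\cite{HB}, which fixes $\tau_f$.

The cosine transform of $n_{\rm resp}$ is the signal:
\begin{align}
 \Delta A/N&=h_0(q)+h_1(q)\cos\phi, \label{eq:signal}\\
 h_0(q)&=\frac{\mu}{2K_1(\mu)}\int d\eta\,e^{-\mu\cosh\eta}\sinh\eta\,(\rho\sinh\eta-\omega\cosh\eta)\cos(q\tau_f\sinh\eta),\\
 h_1(q)&=\frac{p_T}{2T_fK_1(\mu)}\int d\eta\,e^{-\mu\cosh\eta}\cosh\eta\;v\,\cos(q\tau_f\sinh\eta).
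\end{align}
Sound appears only in $h_0$ and the diffusion wake only in $h_1$.
In particular $Nh_1=\Delta A|_{\phi=\pi/2}-\Delta A|_{\phi=\pi}$, so the wake can be isolated without entering the jet cone.

The profile behind $h_0$ ends at the sound fronts,
\begin{equation}
 z=\pm z_s,\qquad z_s=\tau_f\sinh\eta_s,\qquad \eta_s=c_s\ln(\tau_f/\tau_d).
 \label{eq:zs}
\end{equation}
These contribute the oscillation
\begin{equation}
 h_0^{\rm front}=\frac{\rho_0\,\mu\,e^{-\mu\cosh\eta_s}}{2K_1(\mu)}\Big(\frac{\tau_d}{\tau_f}\Big)^{\alpha}
 \sinh\eta_s\,(\sinh\eta_s-c_s\cosh\eta_s)\cos qz_s .
\end{equation}
Freezing out at fixed $\tau$ instead replaces $\rho\tanh\eta$ in Eq.~\eqref{eq:nresp} by $c_s^2\rho\coth\eta$.
This changes the size and can change the sign of $h_0$, but it leaves $z_s$ and $h_1$ unchanged.

For the wake, expanding in $\sigma$ at fixed $q\tau_f\sigma$ gives
\begin{equation}
 h_1(q)=\frac{p_TP_d}{T_f^2\Sigma}\,\frac{e^{-\mu}}{2K_1(\mu)}\,e^{-q^2R_w^2/2},\qquad
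 R_w^2=\frac{2\bar\eta\,\tau_f^2}{1-c_s^2}\Big(\frac1{\tau_dT_d}-\frac1{\tau_fT_f}\Big).
 \label{eq:wake}
\end{equation}
Corrections are of relative order $\bar\eta$, as are those from the viscous part of the freeze-out distribution.
In the rapidity distribution of the depletion, $\sigma^2$ is added to a thermal variance of order $1/\mu$.
In Eq.~\eqref{eq:wake}, by contrast, viscosity produces the whole width.

These formulas also suggest an origin for the sign found in Ref.~\cite{Zhu}.
At $\phi=\pi$ the wake changes $C=1+(A/\text{yield})^2$ by
\begin{equation}
 \delta C=-2F(q)\,\big[h_1(q)-F(q)h_1(0)\big].
\end{equation}
The wake profile is $n_{\rm U}$ times a decreasing function of $|z|$, so its second moment is below $R_l^2$ and $\delta C<0$ at small $q$.
Removing pions from the middle of the source makes the source look longer.

To indicate the scale, take $T_f=150$~MeV, $m_T=300$~MeV, $\tau_d=1$~fm, $\tau_f=5$~fm, $c_s^2=1/3$, $\bar\eta=0.16$ and $\Sigma=900$.
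Then $R_w\simeq2.5$~fm, $R_l\simeq4.8$~fm and $z_s\simeq5.3$~fm.
Per GeV of deposited momentum, $h_1(0)\simeq0.6\%$, and $\delta C\simeq-0.2\%$ at $q=60$~MeV.
The sign and order of magnitude agree with Ref.~\cite{Zhu}, although the observable there is angle-averaged.

\paragraph{Subtracting MPI and jet fragmentation.}
We now drop the hydrodynamic model and allow any geometry and flow.
If the source does not fluctuate, $A_i=M_i$ by (ii), and $n_{\rm U}$ cancels by (i):
\begin{equation}
 \Delta A(q)=\int dz\,\big[\Delta n_{\rm resp}(z)+\Delta n_{\rm frag}(z)\big]\cos qz .
 \label{eq:linear}
\end{equation}
No expansion has been made. All squares and cross terms of $|\tilde S|^2$ are accounted for.
MPI cancel at any strength, whether they hadronize in vacuum or thermalize with the bulk, so this ambiguity of Ref.~\cite{Zhu} does not affect the subtraction.

A ballistic source adds a constant to Eq.~\eqref{eq:linear}.
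To remove it, and to suppress sources of finite thickness, choose a step $Q$ and define for even functions $f$
\begin{equation}
 D_m[f]=\big(L^mf\big)(Q/2),\qquad (Lf)(q)=\frac{2f(q)-f(q+Q)-f(q-Q)}{Q^2}.
\end{equation}
Only the points $q_j=(j+\frac12)Q$, $j=0,\dots,m$, occur, so no extrapolation to $q=0$ is needed.
With $f_j=f(q_j)$, the first two filters are
\begin{equation}
 D_1[f]=\frac{f_0-f_1}{Q^2},\qquad D_2[f]=\frac{2f_0-3f_1+f_2}{Q^4}.
\end{equation}
Since $\cos qz$ is an eigenfunction of $L$,
\begin{equation}
 k_m(z)\equiv D_m[\cos qz]=\cos\frac{Qz}{2}\,\Big(\frac2Q\sin\frac{Qz}{2}\Big)^{2m},\qquad
 |k_m(z)|\le\min\Big(|z|,\frac2Q\Big)^{2m}.
\end{equation}
Applying $D_m$ to Eq.~\eqref{eq:linear} and using (iii), we obtain for $m\ge1$
\begin{equation}
 \Big|D_m[\Delta A]-\int dz\,k_m\,\Delta n_{\rm resp}\Big|\le N_{\rm frag}\,a^{2m}+N_{\rm tail}\Big(\frac2Q\Big)^{2m}.
 \label{eq:filter}
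\end{equation}
The right side vanishes for ballistic emission of any strength.
For $Q=40$~MeV, the wake in the example above gives $D_1\simeq5$~fm$^2$ and $D_2\simeq78$~fm$^4$ per unit yield.
Any source inside $a=1$~fm gives at most $1$~fm$^2$ and $1$~fm$^4$.

Equation~\eqref{eq:linear} also shows how much can be learned in principle.
If the profiles decay exponentially, their transform is analytic near the real axis, so exact data on any interval of $q$ determine their sum.
For $N_{\rm tail}=0$ this fixes $\Delta n_{\rm resp}(z)$ at every $|z|>a$.
Inside the slab no separation is possible without further input, since moving density from one component to the other leaves the data unchanged.

For the wake, three points suffice.
Let $w_j$ be the $\cos\phi$ coefficient of $\Delta A(q_j)$, given by Eq.~\eqref{eq:wake} plus an arbitrary ballistic constant.
With $\zeta=e^{-Q^2R_w^2}$, the Gaussian takes values in the ratio $1:\zeta:\zeta^3$, and hence
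\begin{equation}
 \frac{w_1-w_2}{w_0-w_1}=\zeta(1+\zeta).
 \label{eq:ratio}
\end{equation}
The right side is monotonic in $\zeta$.
This ratio therefore determines $R_w$, and through Eq.~\eqref{eq:wake} the viscosity for a given deposition time.
It does not depend on $P_d$, on MPI or on the ballistic yield.

\paragraph{Fluctuations and final-state interactions.}
Let $A_i^2>0$ now be the measured pair excess after Coulomb correction, and define $V_i=A_i^2-M_i^2$.
Writing $\Delta A=\Delta(A^2)/(A_1+A_0)$ gives the exact identity
\begin{equation}
 \Delta A=\kappa\,\Delta M+\frac{\Delta V}{A_1+A_0},\qquad \kappa=\frac{M_1+M_0}{A_1+A_0},
 \label{eq:exact}
\end{equation}
in which $\Delta M$ is the right side of Eq.~\eqref{eq:linear}.
Suppose $|V_i|\le\epsilon^2A_i^2$ with $\epsilon<1$.
Then $\kappa$ is a weighted mean of the numbers $(1-V_i/A_i^2)^{1/2}$, so $|1-\kappa|\le\epsilon^2$.
The absolute values of the coefficients of $D_m$ sum to at most $(2/Q)^{2m}$.
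Equation~\eqref{eq:filter} is thus replaced by our main bound,
\begin{multline}
 \Big|D_m[\Delta A]-\int dz\,k_m\,\Delta n_{\rm resp}\Big|\le N_{\rm frag}\,a^{2m}\\
 +\Big(\frac2Q\Big)^{2m}\Big[N_{\rm tail}+\max_{j}\Big(\epsilon^2|\Delta M|+\frac{|\Delta V|}{A_1+A_0}\Big)_{q=q_j}\Big].
 \label{eq:main}
\end{multline}
A finite $\bm q_T$ window, symmetric about zero, can be included in the event average.
It multiplies the integrand defining $n(z)$ by a real factor of modulus at most one and contributes to $V_i$, leaving the derivation unchanged.

It remains to control $\Delta V$. With $J=\tilde S_{\rm resp}+\tilde S_{\rm frag}$,
\begin{equation}
 V_i=\operatorname{Var}\tilde S_{\rm U}+2\operatorname{Re}\operatorname{Cov}_i(\tilde S_{\rm U},J)+\operatorname{Var}_iJ+\delta^{\rm UU}+\delta_i^{J}.
\end{equation}
The last two terms are the residual final-state and non-femtoscopic correlations.
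They come, respectively, from pairs within the underlying event and from pairs involving the jet-correlated source.
By (i), $\operatorname{Var}\tilde S_{\rm U}$ and $\delta^{\rm UU}$ cancel in $\Delta V$.
The Cauchy--Schwarz inequality then gives
\begin{equation}
 |\Delta V|\le\sum_{i=0,1}\Big[2\big(\operatorname{Var}\tilde S_{\rm U}\,\operatorname{Var}_iJ\big)^{1/2}+\operatorname{Var}_iJ+|\delta_i^J|\Big].
 \label{eq:dV}
\end{equation}
Every term vanishes with the jet-correlated source, so the bulk and MPI cannot produce a false signal by themselves.
Fragmentation that is statistically independent of the underlying event does not enter the covariance at all.

The final-state part of $\delta_i^J$ can be bounded in the Lednick\'y--Lyuboshits formalism used in Ref.~\cite{Zhu}.
For relative momentum $2\bm k$ and separation $\bm r$ in the pair rest frame, the pair weight is $W=\frac12|\psi_++\psi_-|^2$.
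Up to a common phase~\cite{Lednicky},
\begin{equation}
 \psi_\pm=\sqrt{G_c}\,\Big[e^{\mp i\bm k\cdot\bm r}\,{}_1F_1(-i\chi;1;i\xi_\pm)+f_c\tilde G/r\Big],\qquad
 \xi_\pm=kr\pm\bm k\cdot\bm r,\quad \chi=\frac1{ka_B}.
\end{equation}
Here $G_c$ is the Gamow factor, $a_B\simeq388$~fm, $f_c$ is the strong $s$-wave amplitude and $\tilde G$ the outgoing Coulomb $s$-wave function.
Euler's integral representation gives
\begin{equation}
 \frac{d}{d\xi}\,{}_1F_1(-i\chi;1;i\xi)=\frac{\sinh\pi\chi}{\pi}\int_0^1dt\;e^{i\xi t}\,t^{-i\chi}(1-t)^{i\chi},
\end{equation}
so that $|{}_1F_1-1|\le\xi\sinh(\pi\chi)/\pi$.
Since $\xi_++\xi_-=2kr$, the sum $(\psi_++\psi_-)/\sqrt{G_c}$ differs from $2\cos\bm k\cdot\bm r$ by at most $2b$, and
\begin{equation}
 \Big|\frac{W}{G_c}-1-\cos2\bm k\cdot\bm r\Big|\le4b+2b^2,\qquad
 b=\frac{r}{a_B}\,\frac{\sinh\pi\chi}{\pi\chi}+\frac{|f_c\tilde G|}{r}.
 \label{eq:fsi}
\end{equation}
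After division by $G_c$, the final-state part of $|\delta_i^J|$ is at most the integral of $4b+2b^2$ over the absolute density of jet-correlated pairs.
At $r\simeq5$~fm, $b$ is a few per cent.
This bound takes no credit for a finite-size Coulomb correction.
It is useful only where $C-1$ is not small, and it presumes that long-lived decays have been removed by the usual core--halo correction~\cite{Lisa}.

\paragraph{Interpretation and limits.}
A ballistic source of recoils and holes can reproduce any change of the single-particle spectrum, including the rapidity asymmetry of Refs.~\cite{YW1,YW2,CMS}.
Yet it contributes nothing to $D_m[\Delta M]$.
A value of $D_m[\Delta A]$ above the right side of Eq.~\eqref{eq:main} therefore establishes a response outside the plane of the jet, which yields alone cannot do.

The separation is geometric.
Wide-angle partons that hadronize late also emit outside the slab, and must be included in $N_{\rm tail}$ or counted as response.
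A hydrodynamic interpretation therefore rests on the shape of the signal as well as on its presence.
Equations~\eqref{eq:signal}--\eqref{eq:wake} and \eqref{eq:ratio} neglect radial flow, which mixes the two harmonics, and the initial width of the deposition.
Equation~\eqref{eq:main} does not rely on these simplifications.
We have not evaluated its terms for realistic events, so we have not shown that they lie below the signal in O+O collisions.
Higher $m$ suppresses the slab more strongly but amplifies the other errors, and the narrow windows in $y_K$ and $\bm q_T$ cost statistics.

\section{Summary}

We have given a subtraction of MPI and jet fragmentation for jet-triggered HBT interferometry, the step left open in Ref.~\cite{Zhu}.
For pairs at the jet rapidity with relative momentum along the beam, the amplitude of a smooth source is the cosine transform of its longitudinal profile.
The underlying event cancels between two rapidity classes, finite differences remove ballistic emission exactly, and Eq.~\eqref{eq:main} bounds what is left.
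On Bjorken flow the surviving signal locates the sound fronts and gives the viscous thickness of the diffusion wake from the three-point ratio~\eqref{eq:ratio}.
The next step is to evaluate the remainder in a full simulation with radial flow.

\end{document}
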